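\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.72cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Pricing algorithms as alternating offers:\\ both sellers earn nearly the monopoly profit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{LZ} study a duopoly in which sellers take turns revising pricing algorithms. In pure Markov perfect equilibria with friendly tie-breaking, they guarantee one seller about the monopoly profit in the long run, and the other the competitive profit. We find the optimal guarantee for both sellers on fine price grids. In every Markov perfect equilibrium, pure or mixed and however ties are broken, each seller obtains at least the responder's payoff in Rubinstein's bargaining game, up to an error of order $\Delta/(1-\beta)$ for smooth profits. Here $\Delta$ is the grid step and $\beta$ the discount factor. Patient sellers therefore both earn nearly the monopoly profit. The bound and the order of the error are sharp. On fine grids we also prove the exact monopoly bound for the better-off seller, and rule out price alternation in the equilibria that Lamba and Zhuk consider.
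\end{abstract}

\section{Introduction}

Competition authorities worry that firms which hand their prices over to software may reach collusive outcomes without ever talking to each other. Margins in German gasoline duopolies rose when both stations adopted such software \citep{Assad}. Learning algorithms sustain high prices in simulations \citep{Calvano}, and the design of simple repricing tools moves prices in experiments \citep{Hill}. For theory, the question is whether high prices are just one equilibrium among many, or a feature of all of them.

\citet{LZ} give a tractable model in which to ask this. Two sellers take turns choosing an algorithm, that is, a rule that sets one's own price as a function of the rival's. Their main result (Theorem 2) concerns pure Markov perfect equilibria in which an indifferent seller does what the rival prefers. It says that both sellers earn at least the competitive profit, and that one of them eventually earns at least
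\begin{equation}\label{eq:LZ}
(1-\beta)\,\pi(p_M-\Delta,p_M-\Delta)+\beta\,\pi(p_M,p_M).
\end{equation}
Here $\pi$ is a seller's profit, $p_M$ the monopoly price, $\Delta$ the step of the price grid and $\beta$ the discount factor between revisions.\footnote{A revised version of their paper is forthcoming in \emph{American Economic Review: Insights}. Statement numbers and comparisons here refer to the June 2022 version; we have not had access to the revised article. As they do, we call $\pi(p_M,p_M)$ the monopoly profit.} This leaves open whether the second seller gains anything from the use of algorithms, and hence how close the market comes to monopoly.

We answer this question for fine grids. Scale profits so that competition yields $0$ and monopoly yields $1$ to each seller. Let $\rho\ge\beta$ be the responder's payoff when the sellers bargain over price pairs as in \citet{Rub}, with competition prevailing until they agree. Theorem \ref{th:main} shows that in every Markov perfect equilibrium, \emph{each} seller gets at least
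\[
(1-2\eta)\,\rho
\]
from her first revision on, where $\eta$ is of order $\Delta/(1-\beta)$. Mixed strategies are allowed and ties may be broken in any way, so the equilibria covered always exist. Payoffs are nearly Pareto efficient after a single revision, and $\rho$ cannot be replaced by any larger number.

The intuition is that an algorithm works as an offer. It names one attractive price pair and meets every other price with a threat. The rival can take the offer, or can endure the threat for one period while installing an offer of her own. If she accepts every price pair whose profit exceeds her reservation value, the usual bounds of alternating-offers bargaining apply. The main difficulty is to prove that she does. A seller who proposes a mutually profitable pair might be punished through the way her rival breaks ties, and on coarse grids this really happens. We show that on fine grids such punishments would require rewards elsewhere that the market cannot generate.

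Two further results complete the picture. Lamba and Zhuk conjecture, in the footnote that follows their theorem, that for linear or discrete choice demand alternating prices can be ruled out and \eqref{eq:LZ} improved. Theorem \ref{th:exact} confirms this on fine grids, with the full monopoly profit in place of \eqref{eq:LZ}. Theorem \ref{th:sharp} shows that the ratio $\Delta/(1-\beta)$ is the right measure of fineness. The weaker seller can lose an amount proportional to it, and when it is large she can be held close to the competitive profit.

Our techniques come from two places. From \citet{LZ} we take the model, the valuation of price pairs instead of algorithms, and the devices of keeping an algorithm and of editing a best or a worst one. From bargaining theory we take the method of \citet{SS} for bounding extreme equilibrium payoffs. The role of the grid parallels \citet{DSW}. They show that with a smallest money unit patient bargainers can agree on any division, while Rubinstein's solution returns as the unit vanishes. Temporary commitment in Markov equilibria goes back to \citet{MT}. \citet{Sal} shows that collusion through algorithms is inevitable when revisions are rare, and \citet{BM} study commitment to rules that react to the rival's price.

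\section{Model}

\subsection{Market and prices}

The sellers are $A$ and $B$. Throughout, $i$ is one of them and $j$ is the other. A seller who charges $p$ against $q$ earns $\pi(p,q)$, where $\pi$ is continuous on $[p_C,p_M]^2$. For a price pair $z=(z^A,z^B)$ write $\pi^i(z)=\pi(z^i,z^j)$ and $\Pi(z)=(\pi^A(z),\pi^B(z))$. The feasible set is
\[
\F=\{x\in\mathbb R^2:\ x\le\Pi(z)\text{ for some }z\in[p_C,p_M]^2\}.
\]
It is symmetric, so the order of coordinates does not matter for membership. We write $x\gg y$ if both coordinates of $x$ are strictly larger than those of $y$.

\medskip
\noindent\textbf{Assumption 1.} (i) $\pi(p,p_C)\le\pi(p_C,p_C)\le\pi(p_C,q)$ for all $p,q$. (ii) Joint profit is maximized at $(p_M,p_M)$, and $\pi(p_M,p_M)>\pi(p_C,p_C)$. (iii) $\F$ is convex.
\medskip

For continuous profits this follows from Assumption 0 of \citet{LZ}. It holds for linear demand and for the discrete choice profit $pe^{-bp}/(a+e^{-bp}+e^{-bq})$. Part C of the appendix checks these claims. We normalize
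\[
\pi(p_C,p_C)=0,\qquad \pi(p_M,p_M)=1 .
\]
Thus $x^A+x^B\le2$ on $\F$, and the sets $\lambda\F$ grow with $\lambda>0$. With linear demand, profit is proportional to $p(D-p+\alpha(q-p))$. Rescaling prices so that $p_C=0$ and $p_M=1$ turns it into
\begin{equation}\label{eq:linear}
\pi(p,q)=2q-p^2+\alpha p(q-p),\qquad \alpha\ge0 .
\end{equation}

Sellers choose prices from the grid $\{p_C,p_C+\Delta,\dots,p_M\}$, and ``pair'' means a pair of grid prices unless stated otherwise. Fix a number $\delta<1$ such that $|\pi(p,q)-\pi(p',q')|<\delta$ for all prices in $[p_C,p_M]$ with $|p-p'|\le\Delta$ and $|q-q'|\le\Delta$. We can let $\delta\to0$ as $\Delta\to0$. For \eqref{eq:linear} we take $\delta=(4+3\alpha)\Delta+\Delta^2$.

\subsection{Algorithms}

An algorithm of seller $i$ is a map $s$ from $j$'s price to $i$'s price. We write $z\in s$, and call $z$ an entry of $s$, if $z^i=s(z^j)$.

We work with the asynchronous repeated game that Lamba and Zhuk derive from their continuous time model, in which prices adjust instantly and two fixed algorithms may not be run in a cycle. The sellers revise in turn and discount by $\beta\in(0,1)$. Facing the algorithm $s$ of seller $i$, seller $j$ chooses an algorithm $t$ and a pair $z\in s\cap t$. Profits in that period are $\Pi(z)$, and then $i$ faces $t$.\footnote{In their formulation the reviser chooses $t$, and prices settle at her favorite pair in $s\cap t$. This is equivalent, since the next state does not depend on the pair.}

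\subsection{Markov perfect equilibria}

A Markov strategy assigns a lottery over actions $(z,t)$ to each algorithm of the rival. When $j$ faces $s$, let $u^j(s)$ be her payoff and $v^i(s)$ that of seller $i$. A profile is a Markov perfect equilibrium, or simply an \emph{equilibrium}, if
\begin{align*}
u^j(s)&=\max_{t,\ z\in s\cap t}\ \bigl\{(1-\beta)\pi^j(z)+\beta v^j(t)\bigr\},\\
v^i(s)&=\mathbb E\bigl[(1-\beta)\pi^i(z)+\beta u^i(t)\bigr],
\end{align*}
where the expectation is over $j$'s lottery, which is supported on maximizers. Every discounted stochastic game with finitely many states and actions has a stationary equilibrium \citep{Fink}, so equilibria exist.

Let $W(s)$ be the vector with coordinates $v^i(s)$ and $u^j(s)$. It is an average of future profit vectors, so $W(s)\in\F$. A seller \emph{selects} an action if she plays it with positive probability against some algorithm. The payoffs \emph{after a revision} are the vectors $W(s)$ for selected algorithms $s$.

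Lamba and Zhuk consider pure equilibria with the following property, which is their Assumption 3. We impose it only where we say so.

\medskip
\noindent\textbf{Condition T.} Among her optimal actions, the reviser uses only those that are best for the rival.

\section{A bound for both sellers}

\subsection{Main result}

Define
\[
\rho=\max\{x:\ (x,x/\beta)\in\F\},\qquad \sigma=\frac{2\beta}{1+\beta},\qquad \theta=1-\delta,\qquad \eta=\frac{\delta}{1-\beta}.
\]
In alternating-offers bargaining over $\F$ with disagreement payoffs $(0,0)$, the proposer gets $\rho/\beta$ and the responder gets $\rho$. Since $(1,1)\in\F$ and joint profit is at most $2$, we have $\beta\le\rho\le\sigma<1$.

Call a pair a \emph{steady state} if each seller selects it against some algorithm, and profits almost surely never change once it has been selected.

\begin{theorem}\label{th:main}
Let $\eta<1/2$. Every equilibrium, pure or mixed, has the following properties.
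\begin{enumerate}
\item For both sellers $i$, every algorithm $t$ of the rival, and every algorithm $s$ that $i$ selects,
\[
u^i(t)\ge(1-2\eta)\rho\qquad\text{and}\qquad v^i(s)\ge(1-2\eta)\rho .
\]
\item After every revision the payoff vector lies outside $(1-\delta)\F$, and some seller's payoff is at least $\pi(p_M-\Delta,p_M-\Delta)$.
\item For both sellers, $\min_t u^i(t)\le\rho/(1-2\eta)$. Every pair whose profit vector is an extreme point of $\F$, with both coordinates above $\rho/(1-2\eta)$, is a steady state.
\end{enumerate}
Moreover, for any value of $\eta$, if Condition T holds and $\delta<1/3$, then after every revision the payoff vector lies outside $(1-3\delta)\F$.
\end{theorem}

Parts 1 and 3 show that, for each $\beta$, a seller's worst payoff as a reviser converges to $\rho$ as $\Delta\to0$, uniformly over equilibria. Part 2 says that raising both payoffs by the factor $1/(1-\delta)$ is infeasible. In the limit, payoffs after a revision therefore lie on the arc of the frontier of $\F$ between Rubinstein's two agreements $(\rho,\rho/\beta)$ and $(\rho/\beta,\rho)$. For linear demand, the steady states of part 3 fill out this arc (Part B of the appendix), so it is exactly the limit set of long-run payoffs. The arc shrinks to the monopoly point as $\beta\to1$.

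\begin{corollary}\label{cor:main}
Suppose $\beta\to1$ and $\eta\to0$. Then both sellers' payoffs converge to the monopoly profit, uniformly over equilibria and initial algorithms. If $(p_M,p_M)$ is the only maximizer of joint profit, the expected discounted share of time that prices spend in any fixed neighborhood of it converges to one.
\end{corollary}

For example, take \eqref{eq:linear} with $\alpha=1$, $\beta=0.99$ and $\Delta=10^{-4}$. In every equilibrium, each seller then obtains more than $85\%$ of the gain from competition to monopoly.

\subsection{Proof of Theorem \ref{th:main}}

Fix an equilibrium. We first describe what a seller can secure by making an offer. We then show that good offers are accepted, and finally apply a bargaining argument. The intermediate results are proved in Part A of the appendix.

\subsubsection{Values of price pairs}

Following Lamba and Zhuk, we value a pair by the best algorithm that contains it. For seller $i$ let
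\[
\bar v^i(z)=\max_{s\ni z}v^i(s),\quad U^i(z)=(1-\beta)\pi^i(z)+\beta\bar v^i(z),\quad c^i=\min_t u^i(t),\quad V^i=\max_s v^i(s).
\]
Then $u^i(t)=\max_{z\in t}U^i(z)$. If $i$ selects $(z,s)$ against $t$, then $U^i(z)=u^i(t)$ and $v^i(s)=\bar v^i(z)$. Write $c=(c^A,c^B)$ for the vector of reservation values.

\begin{definition}
A pair $z$ is \emph{acceptable} to $i$ if $U^i(z)>c^i$. Pairs $z$ and $w$ are \emph{$i$-compatible} if $z=w$ or $z^j\ne w^j$. In that case $[z,w]^i$ is the algorithm of $i$ that contains $z$ and $w$ and answers every other price with $p_C$. We write $[z]^i$ for $[z,z]^i$.
\end{definition}

\begin{lemma}\label{lem:round}
If $x\in\theta\F$, there are two pairs $w,w'$ that differ in both prices and satisfy $\Pi(w)\gg x$ and $\Pi(w')\gg x$.
\end{lemma}

For an algorithm $s$ of seller $i$, let $m(s)=\mathbb E\,\pi^i(z)$ be her expected profit in the period in which $j$ responds to $s$.

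\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $v^i(s)\ge m(s)$ and $v^i(s)\ge(1-\beta)m(s)+\beta c^i$.
\item $0\le c^i\le\beta V^i$, $(V^i,c^j)\in\F$, and $c\in\sigma\F$.
\item Let $w$ be acceptable to $j$ and $i$-compatible with $z$. Then $i$ has an algorithm containing $z$ against which $j$ chooses only $z$ or $w$, and only $w$ if $U^j(z)<U^j(w)$. In particular, $\bar v^i(w)\ge\pi^i(w)$ and $U^i(w)\ge\pi^i(w)$.
\end{enumerate}
\end{lemma}

\subsubsection{Which offers are accepted}

The next result is the central step.

\begin{proposition}\label{prop:accept}
Suppose that $\eta\le1/2$, or that Condition T holds and $c\in\theta\F$. If $\pi^i(z)>c^i$, then $\bar v^i(z)>c^i$, and so $z$ is acceptable to $i$.
\end{proposition}

Here is the idea when $\eta\le1/2$. If the claim fails, each seller finds acceptable only lopsided pairs that leave the rival below her reservation value. We pick a weighted sum of the two payoffs and look at the algorithm at which it is largest. The pair chosen against that algorithm must be lopsided, and must also have a high weighted profit. By convexity there is then a slightly less lopsided pair that is too profitable to refuse, even if the harshest punishment follows. This is a contradiction.

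For a pair $z$, let $y_i(z)$ be the vector that gives $\max\{\bar v^i(z),c^i\}$ to $i$ and $\max\{U^j(z),c^j\}$ to $j$.

\begin{lemma}\label{lem:offer}
Under the hypothesis of Proposition \ref{prop:accept}:
\begin{enumerate}
\item If $i$ selects $(z,s)$, then $v^i(s)\ge c^i$ and $W(s)\ge y_i(z)$.
\item For every pair $z$, no pair $w$ that is $i$-compatible with $z$ has $\Pi(w)\gg y_i(z)$. Hence $y_i(z)\notin\theta\F$.
\end{enumerate}
\end{lemma}

\subsubsection{The bargaining inequalities}

A seller can always turn down an offer by charging $p_C$ and making a counteroffer. Applying Lemma \ref{lem:offer} to this move pins down the reservation values.

\begin{lemma}\label{lem:bargain}
If $\eta<1/2$, then $(1-2\eta)\rho\le c^i\le\rho/(1-2\eta)$ for both sellers.
\end{lemma}

\subsubsection{Completing the proof}

Part 1 follows from Lemmas \ref{lem:offer}(1) and \ref{lem:bargain}.

For part 2, let $i$ select $(z,s)$. Lemma \ref{lem:offer} gives $W(s)\ge y_i(z)\notin\theta\F$, so $W(s)\notin\theta\F$. One of $(p_M,p_M)$ and $(p_M-\Delta,p_M-\Delta)$ is $i$-compatible with $z$, so its profit vector does not strictly dominate $W(s)$. Since $\pi(p_M-\Delta,p_M-\Delta)\le1$, the second claim follows.

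The first claim of part 3 is in Lemma \ref{lem:bargain}. A pair $e$ as in the second claim has $\Pi(e)\gg c$, so it is acceptable to both sellers. By Lemma \ref{lem:basic}(3), each seller selects it against some algorithm. If $i$ selects $(e,s)$, the same lemma gives $v^i(s)\ge\pi^i(e)$ and $u^j(s)\ge U^j(e)\ge\pi^j(e)$. An extreme point of $\F$ is undominated in $\F$, so $W(s)=\Pi(e)$. As $W(s)$ is an average of future profit vectors, all of them equal $\Pi(e)$ almost surely.

Finally, assume Condition T. If $\eta\le1/2$ or $c\in\theta\F$, Lemma \ref{lem:offer} again gives $W(s)\notin\theta\F$. Otherwise $\beta>1-2\delta$ and $c\notin\theta\F$. Let $i$ select $(z,s)$. If $\pi^i(z)\ge0$, then $m([z]^i)\ge0$, so $v^i(s)\ge\beta c^i$ by Lemma \ref{lem:basic}(1). If $\pi^i(z)<0$, then $U^i(z)\ge c^i$ gives $v^i(s)\ge c^i$. Thus $W(s)\ge\beta c\notin\beta\theta\F$, and $\beta\theta\ge1-3\delta$. \qed

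\section{The exact monopoly bound}

We now remove the slack in \eqref{eq:LZ}. One of the two statements uses a mild condition on undercutting.

\medskip
\noindent\textbf{Condition U.} $\pi(p,p_M)>\pi(p_M,p)$ for all $p\in[p_C,p_M)$, and $\pi(p,p_M)>1$ for all $p<p_M$ close enough to $p_M$.
\medskip

Linear and discrete choice demand both satisfy it (Part C of the appendix). Let $H=\max\{x:(x,0)\in\F\}$, so that $H\le2$. By convexity, $H>1$ whenever $p_M$ is not a best reply to itself, and in particular under Condition U.

\begin{theorem}\label{th:exact}\leavevmode
\begin{enumerate}
\item Assume Condition U and fix $\beta$. If $\Delta$ is small enough, then in every equilibrium, pure or mixed, and after every revision, some seller's payoff is at least $\pi(p_M,p_M)$.
\item Let $\eta\le(H-1)/6$. In every pure equilibrium that satisfies Condition T, and from every initial algorithm, profits become constant after finitely many revisions, and no pair gives both sellers more. In particular, one seller eventually earns at least $\pi(p_M,p_M)$ in every period.
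\end{enumerate}
\end{theorem}

The constant is the best possible. On fine grids $c\ll(1,1)$ by Lemma \ref{lem:bargain}, so $(p_M,p_M)$ is acceptable to both sellers, and selecting it leads to the payoffs $(1,1)$. Part 2 needs some condition on the grid, since alternating equilibria can occur with two prices \citep[Theorem 1]{LZ}.

\section{How fine must the grid be?}

Theorem \ref{th:main} asks for a grid that is fine relative to $1-\beta$. It is not enough that $\Delta$ and $1-\beta$ are both small.

\begin{theorem}\label{th:sharp}
Let profits be given by \eqref{eq:linear} and let $\Delta=1/n$.
\begin{enumerate}
\item Fix $\alpha\ge0$ and $x\in(0,1)$. There are discount factors $\beta_n\to1$ and equilibria in which all continuation payoffs of seller $B$ converge to $x$ as $n\to\infty$.
\item Fix an integer $N\ge1$. Let $0\le\alpha\le1/n$ and $\beta=1-(2N+1)/n$, so that $\eta\to4/(2N+1)$. For large $n$ there are equilibria in which all continuation payoffs of seller $B$ converge to $1-1/(4N+4)$.
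\item Let $\alpha=1$ and fix $n$ divisible by $3$. For $\beta$ close to $1$ there are pure equilibria in which prices eventually alternate, and all continuation payoffs of both sellers converge to $8/9$ as $\beta\to1$.
\end{enumerate}
\end{theorem}

By part 1, the weaker seller has no guarantee beyond the competitive profit when $\beta$ goes to one first. In part 2 the ratio of her loss to $\eta$ tends to $(2N+1)/(16N+16)$. So the error in Theorem \ref{th:main} must be linear in $\eta$, and its coefficient $2$ cannot be lowered below $1/8$. The equilibria in part 3 violate Condition T. They show that on coarse grids even the one-seller bound \eqref{eq:LZ} can fail without that condition. All three constructions are in Part B of the appendix.

\section{A comparison to Lamba and Zhuk (2022)}

When $\eta<1/2$, Theorem \ref{th:main} raises the guarantee for both sellers from $0$ to $(1-2\eta)\rho$. It also drops the restriction to pure strategies and the tie-breaking rule. Because its conclusions hold from the first revision, they bound the discounted profits of the whole game. On fine grids, Theorem \ref{th:exact} raises the guarantee for the better-off seller from \eqref{eq:LZ} to the monopoly profit. Under Condition T, the last statement of Theorem \ref{th:main} adds near efficiency for every $\beta$.

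Lamba and Zhuk compute an unequal equilibrium with five prices. Our results explain when inequality of this kind is possible. It can be extreme when $\Delta/(1-\beta)$ is large, and for smooth profits it is at most of order $(1-\beta)+\Delta/(1-\beta)$.

When $\eta\ge1/2$, our results do not supersede their bound \eqref{eq:LZ}. We also do not settle their conjecture under Condition T on grids too coarse for Theorem \ref{th:exact}. Nor do we prove that pure equilibria satisfying Condition T always exist. The statements above that do not invoke this condition are unaffected by that question.

\section{Final remarks}

Sellers who can read and revise each other's algorithms are in effect bargaining, although they exchange no messages. If prices can be set finely and the sellers are patient, every Markov perfect equilibrium gives each of them nearly the monopoly profit. The argument uses the symmetry of the market and the fact that there are two sellers. It would be useful to know how unequal costs or unequal revision rates shift the division, and what survives with three sellers.

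\section{Appendix}

Part A contains the proofs omitted from Sections 3 and 4. Part B proves Theorem \ref{th:sharp}. Part C verifies the assumptions on profits.

\subsection*{Part A: Proofs}

\subsubsection*{Proof of Lemma \ref{lem:round}}

By convexity, $x+\delta(1,1)\in\F$. So $x+\delta(1,1)\le\Pi(z)$ for some $z\in[p_C,p_M]^2$. Take two opposite corners of a grid cell that contains $z$. At each of them, both profits differ from those at $z$ by less than $\delta$. \qed

\subsubsection*{Proof of Lemma \ref{lem:basic}}

\begin{enumerate}
\item If $j$ answers $s$ with $(z,t)$, then $i$ can reply with $(z,s)$. Hence $u^i(t)\ge(1-\beta)\pi^i(z)+\beta v^i(s)$. Taking expectations gives $v^i(s)\ge(1-\beta^2)m(s)+\beta^2v^i(s)$, which is the first inequality. The second follows from $u^i(t)\ge c^i$.

\item Seller $i$ can always charge $p_C$ and install the constant algorithm $p_C$. By Assumption 1(i) and part 1, this yields at least $0$, so $c^i\ge0$. Against the constant algorithm $p_C$ her current profit is at most $0$, so $c^i\le\beta V^i$. An algorithm $s$ that attains $V^i$ has $W(s)\ge(V^i,c^j)$, so this vector is in $\F$. Finally, the average of $(V^A,c^B)$ and $(c^A,V^B)$ is at least $c/\sigma$.

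\item Take an algorithm of $i$ against which $j$ obtains $c^j$, and overwrite it so that it contains $z$ and $w$. Every other entry has $U^j\le c^j<U^j(w)$, which gives the first claim. For the last claim, set $z=w$ and use part 1. \qed
\end{enumerate}

\subsubsection*{Proof of Proposition \ref{prop:accept}}

If $\eta\le1/2$, then $\theta\ge\sigma$. So $c\in\theta\F$ under either hypothesis. Define
\[
h^i=\max\bigl(\{0\}\cup\{\pi^i(w):\ w\text{ is acceptable to }j\}\bigr).
\]
There is a price $q_i$ with the following property:
\begin{equation}\label{eq:secure}
\text{every $z$ with $z^j\ne q_i$ lies in an algorithm $s$ of $i$ with } m(s)\ge\min\{\pi^i(z),h^i\}.
\end{equation}
If $h^i>0$, this is Lemma \ref{lem:basic}(3), with $w$ attaining $h^i$ and $q_i=w^j$. If $h^i=0$, use $[z]^i$.

We claim that $h^i\ge c^i$ for some seller. Steps 1--3 prove this when $\eta\le1/2$, and step 4 proves it under Condition T. In steps 1--3, suppose to the contrary that $d^i=c^i-h^i>0$ for both sellers.

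\begin{enumerate}
\item \emph{For each $i$, the vector that gives $c^i+d^i$ to $i$ and $h^j$ to $j$ is not in $\theta\F$.}

Otherwise Lemma \ref{lem:round} yields a pair $z$ with $z^j\ne q_i$, $\pi^i(z)>c^i+d^i$ and $\pi^j(z)>h^j$. By \eqref{eq:secure} and Lemma \ref{lem:basic}(1),
\[
U^i(z)>(1-\beta)(c^i+d^i)+\beta\bigl[(1-\beta)(c^i-d^i)+\beta c^i\bigr]=c^i+(1-\beta)^2d^i .
\]
So $z$ is acceptable to $i$, which contradicts $\pi^j(z)>h^j$.

\item \emph{Let $\ell(x)=x^A/d^A+x^B/d^B$. Some pair $z$ has $\ell(\Pi(z))\ge\ell(c)/\sigma$ and satisfies $\pi^A(z)\le h^A$ or $\pi^B(z)\le h^B$.}

Let $s$ maximize $\ell(W(s))$ over the algorithms of both sellers, and let $i$ be its owner. The maximum is at least $\ell(V^A,c^B)$ and at least $\ell(c^A,V^B)$, hence at least $\ell(c)/\sigma$. Since $d^A\le c^A$ and $d^B\le c^B$, we have $\ell(c)\ge2$. Therefore
\begin{equation}\label{eq:gap}
\ell(W(s))-\ell(c)\ge\frac{1-\beta}{2\beta}\,\ell(c)\ge\frac{1-\beta}{\beta}.
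\end{equation}
Now $W(s)=\mathbb E[(1-\beta)\Pi(z)+\beta W(t)]$ and $\ell(W(t))\le\ell(W(s))$. So some pair $z$ that $j$ selects against $s$ has $\ell(\Pi(z))\ge\ell(W(s))\ge\ell(c)/\sigma$.

Suppose that $\Pi(z)\gg(h^A,h^B)$. Then $z$ is acceptable to neither seller. For $j$ this gives $u^j(s)=U^j(z)=c^j$. For $i$, since $z\in s$, it gives
\[
c^i\ge U^i(z)>(1-\beta)(c^i-d^i)+\beta v^i(s).
\]
Hence $\ell(W(s))-\ell(c)=(v^i(s)-c^i)/d^i<(1-\beta)/\beta$, contradicting \eqref{eq:gap}.

\item Take $z$ from step 2, and say $\pi^B(z)\le h^B$. Both $c$ and $\theta\Pi(z)$ lie in $\theta\F$. Both have $\ell\ge\ell(c)$, because $\theta\ge\sigma$. Also $\theta\pi^B(z)\le h^B<c^B$, because $h^B\ge0$. So the segment joining them contains a point $x\in\theta\F$ with $x^B=c^B-d^B$ and $\ell(x)\ge\ell(c)$. The latter inequality means $x^A\ge c^A+d^A$. This contradicts step 1 and proves the claim when $\eta\le1/2$.

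\item Under Condition T we argue as in Lemma A1 of \citet{LZ}. Let $s$ attain $V^i$, and let $j$ select $(z,t)$ against it. By Condition T this action gives $i$ exactly $V^i$. Lemma \ref{lem:round} yields a pair $w$ with $\Pi(w)\gg c$ and $w^j\ne z^j$. If $w$ is acceptable to $j$, then $h^i>c^i$. Otherwise, overwrite $s$ so that it contains $w$. The action $(z,t)$ remains available and optimal for $j$, so Condition T gives $\bar v^i(w)\ge V^i\ge c^i$. Then $w$ is acceptable to $i$, and $h^j>c^j$.

\item Now let $h^i\ge c^i$. Take $w,w'$ from Lemma \ref{lem:round} with profit vectors $\gg c$, labeled so that $w^j\ne q_i$. By \eqref{eq:secure} and Lemma \ref{lem:basic}(1), $\bar v^i(w)\ge c^i$, so $w$ is acceptable to $i$. Then $U^j(w)\ge\pi^j(w)>c^j$, so $w$ is acceptable to $j$ as well.

For either seller $k$, let $z$ be $k$-compatible with $w$ and satisfy $\pi^k(z)>c^k$. Lemma \ref{lem:basic} gives
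\[
\bar v^k(z)\ge\min\{\pi^k(z),\pi^k(w)\}>c^k .
\]
In particular $w'$ is acceptable to both sellers, so the same argument applies with $w'$ in place of $w$. Every pair is $k$-compatible with $w$ or with $w'$. \qed
\end{enumerate}

\subsubsection*{Proof of Lemma \ref{lem:offer}}

\begin{enumerate}
\item We have $v^i(s)=\bar v^i(z)$ and $U^i(z)\ge c^i$. If $\pi^i(z)\le c^i$, this gives $v^i(s)\ge c^i$. If $\pi^i(z)>c^i$, Proposition \ref{prop:accept} does. Also $u^j(s)\ge\max\{U^j(z),c^j\}$, since $z\in s$.

\item Suppose $w$ is such a pair. By Proposition \ref{prop:accept} it is acceptable to $i$. Hence $U^j(w)\ge\pi^j(w)>\max\{U^j(z),c^j\}$. Parts 3 and 1 of Lemma \ref{lem:basic} now give $\bar v^i(z)\ge\pi^i(w)>\bar v^i(z)$, a contradiction. If $y_i(z)$ were in $\theta\F$, one of the two pairs in Lemma \ref{lem:round} would be such a $w$. \qed
\end{enumerate}

\subsubsection*{Proof of Lemma \ref{lem:bargain}}

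Write $r=c^i$ and $V=V^j$. Both $(r,V)$ and $(V,r)$ lie in $\F$.

\begin{enumerate}
\item Let $u^i(t)=r$, and let $z$ be the entry of $t$ with $z^i=p_C$. Then $\pi^i(z)\ge0\ge\pi^j(z)$. Since $U^i(z)\le r$, we get $\bar v^i(z)\le r/\beta$. Also $U^j(z)\le\beta V$ and $c^j\le\beta V$. So $y_i(z)\le(r/\beta,\beta V)$, and Lemma \ref{lem:offer} gives
\begin{equation}\label{eq:key}
(r/\beta,\ \beta V)\notin\theta\F .
\end{equation}

\item Let
\[
\kappa=\frac{\theta-\beta}{1-\beta\theta}=\frac{1-\eta}{1+\beta\eta}\in(0,1].
\]
We show that $r\ge\kappa\beta V$. This is clear if $r\ge\beta V$. If $r<\beta V$, then
\[
(r/\beta,\beta V)=\frac{\beta V^2-r^2/\beta}{V^2-r^2}\,(r,V)+\frac{rV(1/\beta-\beta)}{V^2-r^2}\,(V,r).
\]
The two coefficients are nonnegative, and their sum is $(r/\beta+\beta V)/(r+V)$. By \eqref{eq:key} and convexity this sum exceeds $\theta$. Rearranging gives $r>\kappa\beta V$.

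\item If $r\le\theta\kappa\rho$, step 2 gives $(r/\beta,\beta V)\le\theta(\rho/\beta,\rho)\in\theta\F$, contradicting \eqref{eq:key}. So $c^i>\theta\kappa\rho$. Step 2 also gives $(\kappa\beta V,\kappa V)\le(r,V)\in\F$, so $c^j\le\beta V\le\rho/\kappa$. It remains to note that
\[
\kappa\ge\theta\kappa\ge\bigl(1-(1-\beta)\eta\bigr)(1-\eta)(1-\beta\eta)\ge1-2\eta ,
\]
and that $i$ was arbitrary. \qed
\end{enumerate}

\subsubsection*{Proof of Corollary \ref{cor:main}}

For every algorithm $s$ we have $u^j(s)\ge c^j$ and $v^i(s)\ge(1-\beta)\min\pi+\beta c^i$. Both bounds tend to $1$ by Lemma \ref{lem:bargain}, and the two payoffs sum to at most $2$. If the maximizer of joint profit is unique, joint profit is bounded away from $2$ outside any neighborhood of it. \qed

\subsubsection*{Proof of Theorem \ref{th:exact}, part 1}

Suppose not. Then along a sequence of grids with $\delta\to0$, and so $\eta\to0$, some seller $i$ selects an action $(z,s)$ with $W(s)\ll(1,1)$. Put $y=y_i(z)$. By Lemma \ref{lem:offer}, $0\le y\ll(1,1)$, $y^i=\bar v^i(z)$ and $y\notin\theta\F$.

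\begin{enumerate}
\item By Lemma \ref{lem:offer}(2), $(p_M,p_M)$ is not $i$-compatible with $z$. So $z^j=p_M$ and $z^i<p_M$.

\item Since $H>1$, every point of $[0,1]^2$ other than $(1,1)$ is interior to $\F$. Hence $y\to(1,1)$. But $c^j\to\rho<1$, so eventually $y^j=U^j(z)>c^j$. Then $z$ is acceptable to $j$, and $\pi^i(z)\le\bar v^i(z)<1$.

\item By Condition U and compactness, there is a fixed $\varepsilon>0$ such that $\pi(p,p_M)<1$ implies $\pi(p_M,p)\le\pi(p,p_M)-\varepsilon$. Thus $\pi^j(z)-\beta\pi^i(z)\le1-\beta-\varepsilon$.

\item An algorithm $t\ni z$ that attains $\bar v^j(z)$ has $u^i(t)\ge U^i(z)$. So $\bar v^j(z)\le2-U^i(z)$, and
\begin{align*}
y^j&\le(1-\beta)\pi^j(z)+\beta\bigl[2-(1-\beta)\pi^i(z)-\beta y^i\bigr]\\
&\le1+\beta^2(1-y^i)-(1-\beta)\varepsilon .
\end{align*}
This contradicts $y\to(1,1)$. \qed
\end{enumerate}

\subsubsection*{Proof of Theorem \ref{th:exact}, part 2}

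Note that $\eta\le1/6$. Let $(z_k,s_k)$ be the action at revision $k$, and let $W_k=W(s_{k-1})$. Then $W_k=(1-\beta)\Pi(z_k)+\beta W_{k+1}$. The path is eventually periodic, and we consider only its periodic part. There $W_k\ge c\gg0$ by Lemmas \ref{lem:offer} and \ref{lem:bargain}. Step 1 adapts Lemma 2 of \citet{LZ}.

\begin{enumerate}
\item Suppose $i$'s payoff falls at $k$, so that $\pi^i(z_k)>W_k^i>W_{k+1}^i$. By Lemma \ref{lem:basic}(1), $i$ must be the reviser at $k$. Then $W_{k+1}^i=\bar v^i(z_k)<\pi^i(z_k)$, so $z_k$ is not acceptable to $j$ by Lemma \ref{lem:basic}(3). Lemma \ref{lem:offer} gives $(W^i_{k+1},c^j)\notin\theta\F$.

\item \emph{If $i$'s payoff falls at $k$, then $j$'s payoff is not constant.} If it were, it would equal $\pi^j(z_k)$. The action $(z_k,s_{k-1})$ would then be optimal for $j$ at revision $k+1$. It would give $i$ the payoff $(1-\beta)\pi^i(z_k)+\beta W_k^i>W_{k+1}^i$, contrary to Condition T.

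\item \emph{At least one payoff is constant.} Suppose not, and let $\mu^i=\min_kW_k^i$. Each minimum is reached by a fall. So neither $(\mu^A,c^B)$ nor $(c^A,\mu^B)$ is in $\theta\F$, while $\mu\in\F$. Say $\mu^A\le1$. Since $(c^A,\mu^B)\le(\mu^B/c^B)\,c$ and $c\in\sigma\F$, we must have $\sigma\mu^B/c^B>\theta$.

Let $\lambda=1-\sigma/\theta^2$. We have $\theta^2-\sigma\ge(1-\beta)(\tfrac12-2\eta)\ge(1-\beta)/6$. So $\lambda\in(0,1)$ and $\theta\lambda(H-1)\ge\delta$. The point $x=(1-\lambda)\mu+\lambda(H,0)$ lies in $\F$ and satisfies
\[
\theta x^B=\sigma\mu^B/\theta>c^B,\qquad \theta x^A\ge\mu^A\bigl(\theta+\theta\lambda(H-1)\bigr)\ge\mu^A .
\]
Thus $(\mu^A,c^B)\in\theta\F$, a contradiction.

\item By steps 2 and 3, $W_k=\Pi(z_k)=x$ is constant. Since $z_k$ lies in both $s_{k-1}$ and $s_k$, we have $U^i(z_k)\le x^i$, and hence $\bar v^i(z_k)\le x^i$, for both sellers. So $y_A(z_k)\le x$ and $y_B(z_k)\le x$. Every pair is compatible with $z_k$ for at least one seller. By Lemma \ref{lem:offer}(2), no pair $w$ has $\Pi(w)\gg x$. Taking $w=(p_M,p_M)$ gives the last claim. \qed
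\end{enumerate}

\subsection*{Part B: Equilibria on coarser grids}

\subsubsection*{A general construction}

We show how to turn a stationary equilibrium of alternating-offers bargaining over grid pairs into an equilibrium of the pricing game. In this part, $V^i$, $c^i$ and $U^i$ are numbers that we specify and then verify.

Let $V^A,V^B>0$ and $c^i=\beta V^i$. Let $Z^i=\{z:\pi^i(z)>V^i\}$, and let $Z^0$ consist of the remaining pairs. Let $E$ be the set of pairs that are Pareto efficient within $Z^0$. Write $C=(p_C,p_C)$.

\begin{proposition}\label{prop:build}
Suppose the following hold for both sellers $i$.
\begin{enumerate}
\item[(a)] $V^i=\max\{\pi^i(z):\pi^j(z)\ge c^j\}$, and the maximum is attained at some $x_i\in E$.
\item[(b)] If $e\in E$ and $z\ne e$ agrees with $e$ in one seller's price, then $\Pi(z)\not\le\Pi(e)$.
\item[(c)] There is a set $G^i$ of two pairs in $Z^i$ such that $j$'s prices in these two pairs and in $x_i$ are all different, and $(1-\beta^2)\pi^j(g)+\beta^2\pi^j(x_i)\ge c^j$ for $g\in G^i$.
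\end{enumerate}
Then there is an equilibrium in which all continuation payoffs of each seller $i$ are within $3(1-\beta)\max|\pi|$ of $V^i$.
\end{proposition}

\begin{proof}
By (a), $\pi^j<c^j$ on $Z^i$, so $Z^A$ and $Z^B$ are disjoint. Every $e\in E$ has $\Pi(e)\ge c\gg0$, since otherwise $x_A$ or $x_B$ would dominate it.

\begin{enumerate}
\item \emph{Offers.} For each $z\in Z^0$ we find $\phi_A(z)$ and $\phi_B(z)$ in $E(z)=\{e\in E:\Pi(e)\ge\Pi(z)\}$ such that, with $U^i(z)=(1-\beta)\pi^i(z)+\beta\pi^i(\phi_i(z))$,
\begin{equation}\label{eq:phi}
\phi_i(z)\text{ maximizes }\pi^i\text{ over }\{e\in E:\ \pi^j(e)\ge U^j(z)\}.
\end{equation}
For $z\in E$ take $\phi_i(z)=z$, and for $z=C$ take $\phi_i(C)=x_i$. For any other $z$, keep one pair for each profit vector in the nonempty set $E(z)$, and order these pairs by $\pi^A$. Let $R_i(e)$ maximize $\pi^i$ among those $e'$ that satisfy $\pi^j(e')\ge(1-\beta)\pi^j(z)+\beta\pi^j(e)$; the pair $e$ itself qualifies. Both maps are nondecreasing on a finite chain. So $R_A\circ R_B$ has a fixed point $\phi_A(z)$, and we set $\phi_B(z)=R_B(\phi_A(z))$. A pair of $E$ that did better in \eqref{eq:phi} would lie in $E(z)$, so \eqref{eq:phi} holds.

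For $z\in Z^i$ put $U^i(z)=(1-\beta)\pi^i(z)+\beta V^i$. Thus $U^i>V^i$ on $Z^i$ and $U^i\le V^i$ on $Z^0$.

A pair with $z^i=p_C$ has $\pi^i\ge0\ge\pi^j$, so it lies in $Z^i$ or in $Z^0\setminus E$. In the latter case
\begin{equation}\label{eq:threat}
U^j(z)\le c^j,\qquad \pi^i(\phi_i(z))=V^i,\qquad U^i(z)\ge c^i .
\end{equation}

\item \emph{Strategies and values.} Call $[z,g]^i$ \emph{tough} if $z\in Z^i$ and $g\in G^i$. By (c), every $z\in Z^i$ lies in a tough algorithm. Every tough algorithm contains $C$, and has no entry in $Z^j$ or in $E$. Seller $j$ responds to the algorithm $s$ of $i$ as follows.
\begin{itemize}
\item[R1.] If $s$ is tough, she mixes between $(g,[g]^j)$, for an entry $g\in G^i$ of $s$, and $(C,[C,x_j]^j)$. The values are $u^j(s)=c^j$ and $v^i(s)=V^i$.
\item[R2.] If $s=[g]^i$ with $g\in G^j$, she chooses $g$ and mixes between $[g]^j$ and $[g,x_j]^j$. The values are $u^j(s)=U^j(g)$ and $v^i(s)=\bigl(c^i-(1-\beta)\pi^i(g)\bigr)/\beta$.
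\item[R3.] Otherwise she chooses an entry $w\notin Z^i$ that maximizes $U^j$, breaking ties in favor of $E$, and $u^j(s)=U^j(w)$. If $w\in Z^j$, she installs a tough algorithm containing $w$, and $v^i(s)=(1-\beta)\pi^i(w)+\beta c^i$. If $w\in Z^0$, she installs $[w,\phi_j(w)]^j$, which exists by (b), and $v^i(s)=(1-\beta)\pi^i(w)+\beta\pi^i(\phi_j(w))$.
\end{itemize}

\item \emph{The values are correct.} It suffices to check the one-period recursions, which have a unique solution.

Consider $[z,e]^i$, where either $z\in Z^0$ and $e=\phi_i(z)$, or $z\in G^i$ and $e=x_i$. This algorithm falls under R3. By \eqref{eq:phi} and \eqref{eq:threat}, $j$ chooses $e$ or a pair of $E$ with the same profits, so the stated values are $\Pi(e)$. This verifies the recursion in R3.

In R1, both actions give $j$ the payoff $c^j$. The first gives $i$ more than $V^i$, and the second gives her $\beta\pi^i(x_j)<V^i$. We choose the mixture that gives her $V^i$.

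In R2, both actions give $j$ the payoff $U^j(g)$. Mixing makes $i$'s expected next payoff any number $u\in[c^i,\pi^i(x_j)]$. The stated value requires $(1-\beta^2)\pi^i(g)+\beta^2u=c^i$. Such a $u$ exists by (c) and $\pi^i(g)<c^i$. Note that then $v^i(s)\le\pi^i(x_j)$.

\item \emph{No deviation is profitable.} In all cases $v^i\le V^i$. By \eqref{eq:threat}, against any algorithm $t$ the payoff $u^i(t)$ is at least $c^i$, and at least $U^i(z)$ for every entry $z\notin Z^j$. So it is enough to show that an action $(z,s)$ gives $i$ at most $U^i(z)$ if $z\notin Z^j$, and at most $c^i$ if $z\in Z^j$.
\begin{itemize}
\item If $z\in Z^i$, this follows from $v^i(s)\le V^i$.
\item If $z\in Z^j$, then $s$ is not tough. Under R2, $z=g$ and the payoff is $c^i$. Under R3, $j$ chooses an entry in $Z^j$, so both $\pi^i(z)$ and $v^i(s)$ are below $c^i$.
\item If $z\in Z^0$, we need $v^i(s)\le\pi^i(\phi_i(z))$. Under R1, $z^i=p_C$ and \eqref{eq:threat} applies. Under R2, or under R3 with $w\in Z^j$, we have $v^i(s)\le\pi^i(x_j)$, and $x_j$ is feasible in \eqref{eq:phi}. Under R3 with $w\in Z^0$, put $e=\phi_j(w)$. Then $v^i(s)\le\pi^i(e)$, and $e$ is feasible in \eqref{eq:phi} because $\pi^j(e)\ge U^j(w)\ge U^j(z)$.
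\end{itemize}
\end{enumerate}
So the profile is an equilibrium. Its payoffs satisfy $\beta V^i\le u^i\le(1-\beta)\max\pi+\beta V^i$ and $(1-\beta)\min\pi+\beta^2V^i\le v^i\le V^i$, which gives the stated estimate.
\end{proof}

\subsubsection*{Facts about linear demand}

Let $\gamma=2+\alpha$, $a(X)=1+\gamma X-(1+\alpha)X^2$ and $b(X)=1-\gamma X$. For $z=(1-X-Y,\,1-Y)\in[0,1]^2$ with $X,Y\ge0$,
\begin{equation}\label{eq:XY}
\pi^A(z)=a(X)-Y(\gamma X+Y),\qquad \pi^B(z)=b(X)+Y(\alpha X-Y)\le1 .
\end{equation}
Write $e(X)=(1-X,1)$. The function $a$ is strictly increasing on $[0,1/\gamma]$. Let $0<X_0\le1/\gamma$.

\begin{itemize}
\item[(L1)] \emph{No other $z\in[0,1]^2$ has $\Pi(z)\ge\Pi(e(X_0))$.} Such a $z$ has $\pi^A>1$, so $A$ has the lower price and \eqref{eq:XY} applies, with $X\ge X_0$. Now $\alpha\pi^A+\gamma\pi^B=\alpha a(X)+\gamma b(X)-(\alpha+\gamma)Y^2$, and $\alpha a+\gamma b$ is strictly decreasing. So $X=X_0$ and $Y=0$.

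\item[(L2)] \emph{The pair $e(X_0)$ satisfies (b).} A higher price of $A$ raises $\pi^B$. A lower price of $A$ raises $\pi^A$, because $a$ is concave and $a(1)=2>a(X_0)$. A lower price $q$ of $B$ raises $\pi^B$, because $\pi(q,p)-\pi(1,p)=(1-q)\bigl(1+q+\alpha(1+q-p)\bigr)>0$.

\item[(L3)] \emph{If $\alpha\le\Delta$, every grid pair with both prices below $1$ is Pareto dominated by a grid pair with a price equal to $1$.} In \eqref{eq:XY}, replace $Y\ge\Delta$ by $0$.
\end{itemize}

By (L1), the strictly concave curve $(a(X),b(X))$, $0\le X\le1/\gamma$, is the frontier of $\F$ between $(1,1)$ and $(H,0)$. Its points with $0<X<1/\gamma$ are therefore extreme in $\F$, and the grid pairs $e(k/n)$ become dense in it. With the mirror image of this curve, this justifies the remark on steady states after Theorem \ref{th:main}.

\subsubsection*{Proof of Theorem \ref{th:sharp}, parts 1 and 2}

In part 1 let $X=(1-x)/\gamma$, and in part 2 let $X=1/(8N+8)$. Put $k=\lfloor Xn\rfloor$ and take $n$ large.

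\begin{enumerate}
\item \emph{Conditions (a) and (b) in part 1.} Let $x_A=x_B=e(k/n)$ and $V^i=\pi^i(x_i)$. Then $E=\{e(k/n)\}$ by (L1), and (b) is (L2). By (L1), each of the finitely many pairs in $Z^i$ has $\pi^j<V^j$. So (a) holds for all $\beta_n$ close enough to $1$, and we may let $\beta_n\to1$.

\item \emph{Conditions (a) and (b) in part 2.} Let $x_A=e((k+N)/n)$, $x_B=e(k/n)$ and $V^i=\pi^i(x_i)$. As $n\to\infty$ we have $\alpha\to0$, and
\begin{align*}
n\bigl(\pi^B(x_A)-c^B\bigr)&\to1-(4N+2)X\in(0,2),\\
n\bigl(\pi^A(x_B)-c^A\bigr)&\to1+2NX+(2N+1)(2X-X^2)\in(0,2-2X).
\end{align*}
Near $X$, one grid step lowers $b$ by $(2+o(1))/n$ and raises $a$ by $(2-2X+o(1))/n$. Hence
\[
b\bigl(\tfrac{k+N+1}{n}\bigr)<c^B<b\bigl(\tfrac{k+N}{n}\bigr),\qquad 1<a\bigl(\tfrac{k-1}{n}\bigr)<c^A<a\bigl(\tfrac kn\bigr).
\]
Together with (L3) and $\pi(1,q)\le1$, this gives (a). Any pair that dominates a member of $E$ has profits at least $c$, and so lies in $Z^0$. Members of $E$ are therefore efficient among all grid pairs. By (L3), $c^A>1$ and $c^B>0$, they have the form $e(X_0)$ with $0<X_0<1/\gamma$. So (L2) gives (b).

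\item \emph{Condition (c).} In both parts there is a fixed $\varepsilon>0$ with $\pi^j(x_i)-c^j\ge\varepsilon(1-\beta)$. So the inequality in (c) holds whenever $\pi^j(g)\ge\pi^j(x_i)-\varepsilon/2$. Let $\xi$ be the common limit of $\Pi(x_A)$ and $\Pi(x_B)$. Moving $X$ slightly gives prices at which the limiting profits satisfy $\pi^i>\xi^i$ and $\pi^j>\xi^j-\varepsilon/4$. By continuity, this holds on a closed square in $[0,1]^2$. For large $n$, all grid pairs in that square lie in $Z^i$ and satisfy the inequality in (c), and they include three different prices of $j$. Two of them form $G^i$.

\item By Proposition \ref{prop:build}, all payoffs of $B$ converge to $\xi^B$. This is $x$ in part 1, and $1-2X=1-1/(4N+4)$ in part 2. \qed
\end{enumerate}

\subsubsection*{Proof of Theorem \ref{th:sharp}, part 3}

Let $e_i$ be the pair in which $i$ charges $2/3$ and $j$ charges $1$. It gives $i$ the profit $H=16/9$ and $j$ the profit $0$. Call a pair \emph{good} if $\Pi(z)\gg0$. By (L1), good pairs give each seller less than $H$. Take $\beta$ so close to $1$ that they give each seller at most $\beta^2H$. Let $V=\beta H/(1+\beta)$, so that $(1-\beta)H+\beta V=V/\beta$.

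\begin{enumerate}
\item \emph{Strategies.} Facing $s$, seller $j$ chooses an entry $w$ that maximizes $\pi^j$ subject to $\pi^i\le0$, breaking ties in favor of $C$. The entry in which she charges $0$ qualifies, so $\pi^j(w)\ge0$. She installs $[w,e_i]^j$ if $s$ has no good entry and $w$ is $j$-compatible with $e_i$. Otherwise she installs $[w]^j$.

\item \emph{Values.} Neither algorithm has a good entry. Against $[w,e_i]^j$, seller $i$ plays $(e_i,[e_i,e_j]^i)$, and prices alternate between $e_i$ and $e_j$ from then on. So $u^i=V/\beta$ and $v^j=V$.

The algorithm $[w]^j$ contains $C$, because $w^i=0$ and $\pi^i(w)\le0$ force $w=C$. All of its entries have $\pi^i\le0$. So against it $i$ plays $(C,[C,e_j]^i)$, which gives $u^i=\beta V$ and $v^j=V$.

For an arbitrary algorithm $s$, it follows that $u^j(s)=(1-\beta)\pi^j(w)+\beta V\ge\beta V$ and $v^i(s)\le V$. If $s$ has a good entry, then $v^i(s)\le\beta^2V$.

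\item \emph{Deviations.} Consider an action $(z,t)$ of $j$ against $s$. If $\pi^i(z)\le0$, it yields at most $u^j(s)$ by the choice of $w$. If $\pi^j(z)\le0$, it yields at most $\beta V$. Otherwise $z$ is a good entry of $t$, and the action yields at most $(1-\beta)\beta^2H+\beta^3V=\beta V$.
\end{enumerate}
So the profile is an equilibrium. All of its payoffs converge to $H/2=8/9$ as $\beta\to1$. \qed

\subsection*{Part C: The assumptions on profits}

\emph{The two demand systems.} Parts (i) and (ii) of Assumption 1 hold because $p_C$ is the static Nash price, $p_M$ maximizes joint profit, and profit rises with the rival's price. For (iii), it suffices that both profits are concave in some coordinates that range over a convex set. The profit \eqref{eq:linear} is concave in $(p^2,q^2)$. With discrete choice demand, let $d^A,d^B$ be the market shares and $d^0=1-d^A-d^B$. Seller $i$'s profit is $b^{-1}d^i\log\bigl(d^0/(ad^i)\bigr)$, which is concave in the shares, and the bounds on prices are linear constraints on the shares.

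For linear demand, Condition U says $a(X)>b(X)$ for $X\in(0,1]$ and $a(X)>1$ for small $X>0$. In fact $a(X)>1>b(X)$ on all of $(0,1]$. With discrete choice demand, the first-order condition gives $p_C>1/b$. So $pe^{-bp}$ is strictly decreasing on $[p_C,p_M]$, and the cheaper seller earns more. At $(p_M,p_M)$ the two partial derivatives of $\pi$ sum to zero, and the one in the rival's price is positive. So a small price cut is strictly profitable.

\medskip
\emph{Assumption 0 of Lamba and Zhuk.} It requires, among other things, that profit increases in the rival's price, that $(p_C,p_C)$ is the unique static equilibrium, and that $(p_M,p_M)$ maximizes joint profit. Let $\hat p$ be the best reply to $p_M$, and let $\mathcal H$ be the convex hull of the profit vectors. Their assumption also requires that the curve $\Pi(p,p_M)$, $\hat p\le p\le p_M$, lies on the boundary of $\mathcal H$. As they do, we take the monopoly profit to exceed the competitive profit. Then only part (iii) of Assumption 1 needs an argument.

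The curve starts at a point of $\mathcal H$ with the largest first coordinate, which exceeds $1$. It rises strictly and ends at $(1,1)$. At each height that it reaches after its start, the horizontal section of $\mathcal H$ is a nondegenerate segment. The two ends of this segment vary continuously and are its only boundary points of $\mathcal H$. The point $(1,1)$ is a right end, so by continuity the curve consists of right ends. Hence every point of $\mathcal H$ with second coordinate at most $1$ is dominated by a point of the curve. The remaining points have first coordinate below $1$ and are covered by symmetry. Thus $\F=\mathcal H-\mathbb R^2_+$, which is convex.

\end{document}
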